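\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\title[A Short Proof of Kernel Estimates]
{A Short Proof of the Global Estimates for Kernels of Neumann Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an integral operator on $L^2(\Omega,\omega)$ with a quasi-metric kernel $K$, and let $K_j$ be the kernel of $T^j$. Frazier, Nazarov and Verbitsky proved that $\Vert T\Vert<1$ implies
\[ K e^{cK_2/K}\le \sum_{j=1}^\infty K_j\le K e^{CK_2/K}. \]
We give a short, self-contained proof of this theorem. Both inequalities come from one formula for the logarithm of the minimal solution of $u=Tu+1$. The constants are explicit, and they are best possible for ultra-metric kernels.
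\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the pointwise size of the kernel of $(I-T)^{-1}$, where
\[ Tf(x)=\int_\Omega K(x,y)f(y)\,d\omega(y) \]
and $(\Omega,\omega)$ is a $\sigma$-finite measure space. Put $K_1=K$ and
\[ K_{j+1}(x,y)=\int_\Omega K_j(x,z)K(z,y)\,d\omega(z),\qquad
H(x,y)=\sum_{j=1}^\infty K_j(x,y). \]
Thus $K_j$ is the kernel of $T^j$. We write $\Vert T\Vert$ for the norm of $T$ on $L^2(\omega)$.

A symmetric measurable function $K:\Omega\times\Omega\to(0,\infty]$ is called a \textit{quasi-metric kernel} with constant $\kappa$ if $d=1/K$ obeys $d(x,y)\le\kappa\,(d(x,z)+d(z,y))$ for all $x,y,z$. We use this condition in the form
\begin{equation}\label{qm}
d(x,y)\le A\max\{d(x,z),d(z,y)\},\qquad x,y,z\in\Omega,
\end{equation}
with a constant $A\ge1$. One can always take $A=\max(1,2\kappa)$. For $0\le\lambda<1$, set
\begin{equation}\label{Gamma}
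\Gamma(A,\lambda)=A\sum_{n=0}^\infty R_n^2\,\lambda^n,\qquad
\mbox{where}\quad R_n=A^{\lceil\log_2(n+1)\rceil}.
\end{equation}
The series converges because $R_n\le A\,(n+1)^{\log_2A}$.

We prove the following theorem, which is due to Frazier, Nazarov and Verbitsky (\cite{FNV}, Theorem 1.1).

\begin{Thm}\label{main}
Let $K$ be a quasi-metric kernel satisfying (\ref{qm}) on a $\sigma$-finite measure space $(\Omega,\omega)$, and let $\Vert T\Vert<1$. Then, for all $x,y\in\Omega$,
\begin{equation}\label{mainineq}
K(x,y)\,e^{cK_2(x,y)/K(x,y)}\le H(x,y)\le K(x,y)\,e^{CK_2(x,y)/K(x,y)},
\end{equation}
with $c=A^{-2}$ and $C=\Gamma(A^2,\Vert T\Vert)$. The lower bound holds without any assumption on $\Vert T\Vert$.
\end{Thm}

At points where $K(x,y)=\infty$, all three terms in (\ref{mainineq}) are read as $+\infty$.

The principal example is the Green's kernel $K$ of $(-\triangle)^{\alpha/2}$, with $d\omega=q\,dx$ and $q\ge0$. Then $H$ is the minimal Green's function of the Schr\"odinger operator $(-\triangle)^{\alpha/2}-q$. On $\mathbb{R}^n$, for $0<\alpha<n$, the theorem applies directly. On domains it is used in the form of Corollary \ref{modif} below; see \cite{FNV} for the admissible domains.

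Before \cite{FNV}, estimate (\ref{mainineq}) was known for a dyadic model \cite{FV1}, and under more restrictive hypotheses \cite{FV2}. Lower bounds of this type hold in great generality: see Grigor'yan and Hansen \cite{GH}, and Grigor'yan and Verbitsky \cite{GV}, who derive them from a weak maximum principle. The difficult half is the upper bound in the whole range $\Vert T\Vert<1$. Later work such as \cite{FV3} quotes it from \cite{FNV}, and we know of no other proof.

The argument in \cite{FNV} estimates each $K_j$ separately. It replaces $d$ by a power of a metric and proves an inverse Ptolemy inequality. It then selects a set of indices in each chain of points by means of running minima, symmetrizes the resulting integrals, and sums over all index sets. The lower bound has a separate proof.

None of these steps is needed here. A standard inversion reduces the theorem to showing that $\log u$ is comparable to $T1$, where $u=\sum_{j\ge0}T^j1$. This reverses the order of \cite{FNV}, where the estimate for $u$ is deduced from (\ref{mainineq}). We write $\log u(x)$ as an integral over the balls centered at $x$, and compare it with the corresponding formula for $T1(x)$. The norm of $T$ enters only through the following observation: $n$ steps shorter than $t$ cover a distance of at most $t$ times a fixed power of $n$, while they gain a factor $\Vert T\Vert^n$.

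Several ingredients are borrowed. The inversion (Lemma \ref{inversion}) is due to Hansen and Netuka (\cite{HN}, Proposition 8.1 and Corollary 8.2), and it is used for lower bounds in \cite{GV}. The Ptolemy inequality behind it is proved as in \cite{FNV}, Lemma 2.2. Lemma \ref{chain} is folklore. The representation of potentials by integrals over balls, the truncated kernel $\min(K,1/t)$, and its Harnack-type inequality come from Kalton and Verbitsky (\cite{KV}, Section 3). Separating short steps from long ones is familiar from the theory of jump processes, and playing finite range against the decay of a Neumann series is familiar from the theory of band matrices (cf.\ \cite{DMS}). What we believe to be new is their combination in (\ref{logu}) and (\ref{local}). Everything we use is proved below.

Section \ref{proofs} contains the proof of Theorem \ref{main}. Two consequences, which are not needed for that proof, are recorded in Section \ref{further}.

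\section{Bilateral Estimates for Neumann Series}\label{proofs}

Throughout this section $d=1/K$ satisfies (\ref{qm}). We start with two elementary lemmas.

\begin{Lemma}[Inversion]\label{inversion}
Suppose $K$ is finite, and fix $y\in\Omega$. Then
\[ \widetilde d(z,w)=\frac{d(z,w)}{d(z,y)\,d(w,y)} \]
satisfies (\ref{qm}) with $A^2$ in place of $A$.
\end{Lemma}

\begin{proof}
After multiplication by $d(z,y)d(w,y)d(p,y)$, the required inequality $\widetilde d(z,w)\le A^2\max\{\widetilde d(z,p),\widetilde d(p,w)\}$ becomes
\[ d(z,w)\,d(p,y)\le A^2\max\{d(z,p)\,d(w,y),\ d(p,w)\,d(z,y)\}. \]
This is unchanged if we interchange $z$ and $w$, or $p$ and $y$. So we may assume that $d(z,p)$ is the smallest of the four distances on the right. Then (\ref{qm}) gives $d(z,w)\le A\,d(p,w)$ and $d(p,y)\le A\,d(z,y)$.
\end{proof}

\begin{Lemma}[Chains]\label{chain}
If two points are joined by a chain of $n+1$ steps, each of $d$-length less than $t$, then their distance is less than $R_nt$.
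\end{Lemma}

\begin{proof}
A chain of at most $2^{k+1}$ steps is either a single step or the union of two chains of at most $2^k$ steps. By (\ref{qm}) and induction, the ends of a chain of at most $2^k$ steps are therefore at distance less than $A^kt$. Take $k=\lceil\log_2(n+1)\rceil$.
\end{proof}

The next lemma is the main step.

\begin{Lemma}\label{key}
Let $u=\sum_{j\ge0}T^j1$, and let $x$ be a point with $u(x)<\infty$. Then $\log u(x)\ge A^{-1}\,T1(x)$. If $\Vert T\Vert<1$, then also
\[ \log u(x)\le\Gamma(A,\Vert T\Vert)\,T1(x). \]
\end{Lemma}

\begin{proof}
Let $B_t=\{z: d(x,z)<t\}$. By Tonelli's theorem, for $g\ge0$ and $t\ge0$,
\begin{equation}\label{layer}
\int_\Omega\frac{g(w)\,d\omega(w)}{\max\{t,d(x,w)\}}
=\int_t^\infty\Big(\int_{B_s}g\,d\omega\Big)\frac{ds}{s^2}.
\end{equation}
Taking $g=1$ and $t=0$, and rescaling, we get
\begin{equation}\label{T1}
\int_0^\infty\omega(B_{Rt})\,\frac{dt}{t^2}=R\;T1(x),\qquad R>0.
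\end{equation}
Since $T1(x)\le u(x)<\infty$, every $B_t$ has finite measure. Define
\[ U(t)=1+\int_\Omega\frac{u(w)\,d\omega(w)}{\max\{t,d(x,w)\}},\qquad t\ge0. \]
As $u=1+Tu$ everywhere, $U(0)=u(x)<\infty$. By (\ref{layer}), $U$ is absolutely continuous, decreases to $1$ as $t\to\infty$, and satisfies $U'(t)=-t^{-2}\int_{B_t}u\,d\omega$ a.e. Integrating $-U'/U$ gives
\begin{equation}\label{logu}
\log u(x)=\int_0^\infty\Big(\frac1{U(t)}\int_{B_t}u\,d\omega\Big)\frac{dt}{t^2}.
\end{equation}
It remains to compare (\ref{logu}) with (\ref{T1}).

\smallskip
\textit{Lower bound.} If $z\in B_t$, then $d(z,w)\le A\max\{t,d(x,w)\}$ for every $w$. Hence $u(z)=1+Tu(z)\ge U(t)/A$. By (\ref{logu}) and (\ref{T1}), $\log u(x)\ge A^{-1}\,T1(x)$.

\smallskip
\textit{Upper bound.} Fix $t>0$ and write $T=S+L$, where $S$ has kernel $K\chi_{\{d<t\}}$ (short steps) and $L$ has kernel $K\chi_{\{d\ge t\}}$ (long steps). Sorting the terms of $(S+L)^j$ by the position of the first $L$ gives $T^j=S^j+\sum_{n<j}S^nLT^{j-1-n}$. We apply this to the function $1$ and sum over $j$. All terms are nonnegative, so
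\begin{equation}\label{split}
u=\sum_{n=0}^\infty S^nv,\qquad\mbox{where}\quad v=1+Lu.
\end{equation}

Let $R\ge1$ and $z\in B_{Rt}$. If $d(z,w)\ge t$, then (\ref{qm}) shows that
\[ \max\{t,d(x,w)\}\le A\max\{Rt,d(z,w)\}\le AR\,d(z,w). \]
Therefore $Lu(z)\le AR\,(U(t)-1)$, and so
\begin{equation}\label{long}
v\le AR\,U(t)\quad\mbox{on } B_{Rt}.
\end{equation}

For $z\in B_t$, the quantity $S^nv(z)$ involves only the values of $v$ at points reached from $z$ in $n$ short steps, hence from $x$ in $n+1$ short steps. By Lemma \ref{chain}, these points lie in $B_{R_nt}$. Thus (\ref{long}) gives
\[ S^nv\le AR_n\,U(t)\;T^n\chi_{B_{R_nt}}\quad\mbox{on } B_t. \]
Now $B_t\subseteq B_{R_nt}$, and $\int_BT^n\chi_B\,d\omega\le\Vert T\Vert^n\omega(B)$ for every set $B$ of finite measure. Integrating (\ref{split}) over $B_t$, we obtain
\begin{equation}\label{local}
\frac1{U(t)}\int_{B_t}u\,d\omega\le A\sum_{n=0}^\infty R_n\,\Vert T\Vert^n\,\omega(B_{R_nt}).
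\end{equation}
Inserting (\ref{local}) into (\ref{logu}) and using (\ref{T1}), we conclude that
\[ \log u(x)\le A\sum_{n=0}^\infty R_n^2\,\Vert T\Vert^n\;T1(x). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $K$ is bounded and $\omega$ is finite. Fix $x,y\in\Omega$, put $m=K(\cdot,y)$, and let $\widetilde T$ be the integral operator given by the kernel and measure
\begin{equation}\label{tilde}
\widetilde K(z,w)=\frac{K(z,w)}{m(z)\,m(w)},\qquad d\widetilde\omega=m^2\,d\omega.
\end{equation}
By Lemma \ref{inversion}, $1/\widetilde K$ satisfies (\ref{qm}) with constant $A^2$. We have $\widetilde Tf=T(mf)/m$, and $f\mapsto mf$ is an isometry of $L^2(\widetilde\omega)$ onto $L^2(\omega)$. Hence $\Vert\widetilde T\Vert=\Vert T\Vert$. Since $T^jm=K_{j+1}(\cdot,y)$, we also have
\[ \widetilde T1(x)=\frac{K_2(x,y)}{K(x,y)},\qquad
\sum_{j=0}^\infty\widetilde T^j1(x)=\frac{H(x,y)}{K(x,y)}. \]
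So, if $H(x,y)<\infty$, both assertions of the theorem are exactly Lemma \ref{key} for $\widetilde T$. If $H(x,y)=\infty$, the lower bound is trivial. This case cannot occur when $\Vert T\Vert<1$, because
\[ K_{j+2}(x,y)=\int_\Omega K(x,\cdot)\,T^jm\,d\omega
\le\Vert T\Vert^j\,\omega(\Omega)\,(\sup K)^2,\qquad j\ge0. \]

In general, choose sets $\Omega_N\uparrow\Omega$ of finite measure, and replace $K$ by $\min(K,N)$ and $d\omega$ by $\chi_{\Omega_N}d\omega$. This preserves (\ref{qm}) and does not increase $\Vert T\Vert$. Since $\Gamma(A^2,\lambda)$ increases with $\lambda$, the truncated kernels satisfy the asserted bounds with the constants $c$ and $C$ of the theorem. By monotone convergence, the truncated versions of $K$, $K_2$ and $H$ increase to $K$, $K_2$ and $H$ at every point. Letting $N\to\infty$ proves the theorem where $K(x,y)<\infty$. At the other points $H(x,y)\ge K(x,y)=\infty$, and there is nothing to prove.
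\end{proof}

\begin{Rem}\label{sharp}{\rm
If $d$ is an ultra-metric, as it is for the dyadic kernels of \cite{FV1}, we can take $A=1$. Then (\ref{mainineq}) holds with
\[ c=1,\qquad C=\frac1{1-\Vert T\Vert}. \]
These constants cannot be improved. Let $\Omega=\{a,b\}$ and $\omega=\lambda\delta_b$ with $0<\lambda<1$, and put $d(b,b)=1$ and $d(a,a)=d(a,b)=r\ge1$. Then $A=1$, $\Vert T\Vert=\lambda$, and
\[ \frac{K_2(a,a)}{K(a,a)}=\frac\lambda r,\qquad
\frac{H(a,a)}{K(a,a)}=1+\frac{\lambda}{(1-\lambda)\,r}. \]
Letting $r\to\infty$ forces $C\ge(1-\lambda)^{-1}$. Letting $\lambda\to0$ shows that a constant $c$ independent of $\Vert T\Vert$ cannot exceed $1$.}
\end{Rem}

\section{Further Results on Modifiable Kernels}\label{further}

As in \cite{FNV}, a kernel $K$ is called \textit{quasi-metrically modifiable}, with modifier $m:\Omega\to(0,\infty)$, if $m$ is measurable and the kernel $\widetilde K$ defined by (\ref{tilde}) is quasi-metric. In this section $A$ denotes the constant in (\ref{qm}) for $1/\widetilde K$. We recover Corollary 3.3 of \cite{FNV}, from which the bounds for Green's functions in Theorem 1.2 of that paper follow.

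\begin{Cor}\label{modif}
Theorem \ref{main} holds for quasi-metrically modifiable kernels.
\end{Cor}

\begin{proof}
The iterates of $\widetilde K$ with respect to $\widetilde\omega$ are $K_j(x,y)/(m(x)m(y))$, and $\Vert\widetilde T\Vert=\Vert T\Vert$ as before. So the ratios $H/K$ and $K_2/K$ are the same for $(K,\omega)$ and for $(\widetilde K,\widetilde\omega)$.
\end{proof}

The estimates for solutions in Theorem 3.1 and Corollary 3.4 of \cite{FNV} come directly from Lemma \ref{key}.

\begin{Cor}\label{solutions}
Let $K$ be quasi-metrically modifiable with modifier $m$, and let $u_0=\sum_{j\ge0}T^jm$ be the minimal positive solution of $u=Tu+m$. Then $u_0\ge m\,e^{A^{-1}(Tm)/m}$ everywhere. If $\Vert T\Vert<1$, then also
\[ u_0\le m\,e^{\Gamma(A,\Vert T\Vert)\,(Tm)/m}. \]
\end{Cor}

\begin{proof}
Since $\widetilde T^j1=(T^jm)/m$, we may assume that $m=1$. Truncating as in the proof of Theorem \ref{main}, we may also assume that $K$ is bounded and $\omega$ is finite. The lower bound is Lemma \ref{key} where $u_0$ is finite, and is trivial elsewhere. If $\Vert T\Vert<1$, then $T^{j+1}1\le\Vert T\Vert^j\omega(\Omega)\sup K$ for $j\ge0$. Hence $u_0$ is finite everywhere, and Lemma \ref{key} gives the upper bound.
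\end{proof}

\end{document}
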